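\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\val}{val}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title{Degree bounds for toric ideals up to integral closure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the ideal $I$ of every projective toric variety of degree $e$ is integral over the ideal generated by its binomials of degree at most $e$. This establishes Sturmfels' conjecture on the equations of toric varieties up to integral closure, in every dimension and over every field. In addition, we show that $\reg(I^k)\le ek$ for all large $k$. For configurations in convex position and for self-dual toric varieties, we prove that the asymptotic regularity $\lim \reg(I^k)/k$ satisfies the Eisenbud--Goto bound. Self-dual varieties attain this bound in every degree and codimension.
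\end{abstract}
\maketitle

\section{Introduction}

Let $K$ be a field and $S=K[x_1,\ldots,x_n]$. For $u\in\RR^n$ we write $u=u^+-u^-$, where $u^+,u^-$ are nonnegative and have disjoint supports. For $u\in\ZZ^n$ we put $F_u=x^{u^+}-x^{u^-}$. A lattice $L\subset\ZZ^n$ defines the lattice ideal $I_L=(F_u\mid u\in L)$. When $L=\Ker_\ZZ(A)$ for an integer matrix $A$ with columns $a_1,\ldots,a_n$, this is the toric ideal $I_A$. We call $A$ a \emph{projective configuration} if its columns are distinct, its row span contains $(1,\ldots,1)$ and its kernel is nonzero. Then $I_A$ defines a nondegenerate toric variety $X_A\subset\PP^{n-1}$. Throughout, $r$ is the rank of $A$, $c=n-r$ is the codimension of $X_A$ and $e$ is its degree.

A central problem on toric ideals is to bound their equations in terms of $e$. In \cite[Section 4]{St2}, Sturmfels put forward for toric varieties the conjecture that $I_A$ is generated in degree at most $e$, together with the stronger inequality $\reg(I_A)\le e-c+1$ of Eisenbud and Goto \cite{EG}. Both statements fail for arbitrary prime ideals, by McCullough and Peeva \cite{MP}. For toric ideals they are known in special cases, among them curves \cite{GLP}, codimension two \cite{PS} and several classes of simplicial varieties \cite{GGG,HH,N}. In general, Sturmfels proved that $I_A$ is generated in degree at most $ce$ and that $\reg(I_A)\le nce$. Bounds for the regularity in terms of the multiplicity were given recently by Caviglia and Hilmer \cite{CH}.

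Circuits have degree at most $e$, so it is natural to compare the other equations with them. Ho\c sten and Thomas found a minimal generator of larger degree than all circuits \cite[Example 4.7]{St2}. Tatakis and Thoma \cite{TT} disproved the amended statement, known as the true circuit conjecture. These phenomena occur for the minimal generators of Lawrence liftings, which are self-dual. Thoma and Vladoiu \cite{TV} described all self-dual toric varieties and showed that, in the non-pyramidal case, the entire Graver basis is needed to generate the ideal.

In this article we show that circuits, taken with the multiplicities given by Cramer's rule, control every toric ideal up to integral closure. Let $P(L)$ be the convex hull of these multiples of the circuits. We prove that $I_L$ is integral over the binomials $F_z$ with $z\in L\cap P(L)$. For a projective configuration all these binomials have degree at most $e$. Thus Sturmfels' conjecture holds up to integral closure for every toric variety.

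This has consequences for all the syzygies of the powers of $I_A$. By \cite{CHT,K}, the function $\reg(I_A^k)$ is linear for large $k$. Its slope $\rho(I_A)$ is the \emph{asymptotic regularity}, and Sturmfels' bound gives $\rho(I_A)\le ce$. We prove that $\rho(I_A)\le e$, with equality only for hypersurfaces. It follows that
\[
\reg(I_A^k)\le ek\qquad\text{for all } k\gg0 .
\]
We obtain the Eisenbud--Goto bound
\[
\rho(I_A)\le e-c+1
\]
when the points of $A$ are in convex position, and also when $X_A$ is self-dual. The first case covers all $0/1$ configurations, such as those of graphs, uniform hypergraphs, matroids and hierarchical models. We do not prove the two conjectures for $I_A$ itself, and for the remaining configurations we do not reach the bound $e-c+1$ for $\rho(I_A)$ in general.

In Section 2, we introduce the polytope $P(L)$ and recall the facts on integral closure that we need. In Section 3, we prove a theorem on the shortest vectors outside a sublattice and deduce the theorem on integral closure. In Section 4, we derive the degree bounds, treat the self-dual varieties and show that the bounds are sharp.

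\section{Preliminaries on circuits and reductions}

Let $L\subset\ZZ^n$ be a lattice of rank $c\ge1$, not necessarily saturated, and let $L_\RR$ be its real span. A \emph{circuit} of $L$ is a nonzero vector $\kappa\in L$ of minimal support which is not a proper integer multiple of a vector of $L$. The vectors of $L$ with support in $\supp(\kappa)$ are then the integer multiples of $\kappa$. A sum of vectors is \emph{conformal} if no two summands have opposite signs in any coordinate. Every vector of $L_\RR$ is a conformal sum of positive real multiples of circuits, see \cite[Chapter 4]{St1}.

Let $G$ be an $n\times c$ matrix whose columns form a basis of $L$, and let $g_1,\ldots,g_n$ be its rows. For $J\subset[n]$ we write $G_J$ for the submatrix with rows $g_j$, $j\in J$.

\begin{defi}
For $J\subset[n]$ with $|J|=c-1$, let $z_J\in\ZZ^n$ be the vector with components
\[
(z_J)_i=\det\begin{pmatrix}G_J\\ g_i\end{pmatrix},\qquad i\in[n].
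\]
The vectors $\pm z_J$ are the \emph{Cramer vectors} of $L$. Their convex hull $P(L)$ is the \emph{Cramer polytope} of $L$.
\end{defi}

Up to sign, $z_J$ does not depend on the basis. It vanishes on $J$, and expansion along the last row shows that it belongs to $L$. If $\kappa$ is a circuit, then the rows $g_i$ with $i\notin\supp(\kappa)$ have rank $c-1$. Taking for $J$ a set of $c-1$ independent rows among them, we get a nonzero integer multiple $z_J$ of $\kappa$. Hence $P(L)$ contains $0$ and all the circuits.

The next lemma is the reason for using these particular multiples. For a circuit $\kappa$ with support $U$, let $\pi$ be the projection that deletes the coordinates in $U$. Its kernel on $L$ is $\ZZ\kappa$, so $\pi(L)$ has rank $c-1$.

\begin{lem}\label{lift}
Let $c\ge2$ and $j\in U$. If $y\in L_\RR$ satisfies $y_j=0$ and $\pi(y)\in P(\pi(L))$, then $|\kappa_j|\,y\in P(L)$.
\end{lem}

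\begin{proof}
Choose $G$ with first column $\kappa$. For $i\notin U$ we have $g_i=(0,\bar g_i)$, and the columns of the matrix with rows $\bar g_i$ form a basis of $\pi(L)$. Let $J\subset[n]\setminus U$ have $c-2$ elements and let $\bar z_J$ be the corresponding Cramer vector of $\pi(L)$. Expansion along the first column gives
\[
\pi(z_{J\cup\{j\}})=\pm\kappa_j\,\bar z_J .
\]
Moreover, $z_{J\cup\{j\}}$ lies in $H=\{y\in L_\RR\mid y_j=0\}$. The map $\pi$ is an isomorphism from $H$ onto $\pi(L)_\RR$. Its inverse sends each $\pm\bar z_J$ into $|\kappa_j|^{-1}P(L)$, and so it does the same for their convex hull.
\end{proof}

Now let $A$ be a projective configuration and $L=\Ker_\ZZ(A)$. We identify the group generated by the columns with $\ZZ^r$, so that $A$ is an $r\times n$ matrix. For $C\subset[n]$, let $A_C$ be the submatrix with columns $a_i$, $i\in C$, and let $\Vol(C)$ be the $(r-1)$-dimensional volume of their convex hull. We normalize it by $\Vol(\sigma)=|\det A_\sigma|$ for $|\sigma|=r$. All these volumes are integers, and $\Vol([n])=e$ by \cite[Theorem 1.4]{St2}. We put
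\[
\Delta(A)=\max_{|\sigma|=r}\Vol(\sigma),\qquad \tau(A)=\max_{|C|=r+1}\Vol(C).
\]
On $L_\RR$ the function $\deg z=\sum_i z_i^+=\frac12\sum_i|z_i|$ is a norm. For $0\ne z\in L$ it is the degree of $F_z$.

\begin{lem}\label{vol}
Let $|J|=c-1$ and $C=[n]\setminus J$. Then $|(z_J)_i|=\Vol(C\setminus\{i\})$ for $i\in C$, and $\deg z_J=\Vol(C)$. Consequently every $z\in P(L)$ satisfies
\[
\deg z\le\tau(A)\le e\qquad\text{and}\qquad |z_i|\le\Delta(A)\ \text{ for all } i.
\]
\end{lem}

\begin{proof}
Let $|\sigma|=r$. Both $|\det A_\sigma|$ and $|\det G_{[n]\setminus\sigma}|$ equal the order of $\ZZ^n/(L+\ZZ^\sigma)$ if this group is finite, and both vanish otherwise. This gives the first assertion. If $z_J=0$, then $A_C$ has rank less than $r$ and $\Vol(C)=0$. Otherwise $z_J$ spans the linear relations among the $r+1$ columns of $A_C$. The simplices $C\setminus\{i\}$ with $(z_J)_i>0$ then triangulate their convex hull \cite[Section 2.4]{DRS}, so $\deg z_J=\Vol(C)$. The last assertion follows by convexity.
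\end{proof}

Let $\mathfrak a\subset I$ be ideals of $S$. The ideal $I$ is integral over $\mathfrak a$ if and only if $I^{k+1}=\mathfrak aI^k$ for some $k$. In this case $\mathfrak a$ is called a \emph{reduction} of $I$. We use two known results.

\begin{thm}[{\cite[Theorem 6.8.3]{HS}}]\label{valuative}
An element $F\in S$ is integral over $\mathfrak a$ if and only if $F\in\mathfrak aV$ for every discrete valuation ring $V$ between $S$ and its field of fractions.
\end{thm}

\begin{thm}[{\cite{K}, see also \cite{CHT}}]\label{kod}
Let $I\subset S$ be a nonzero proper homogeneous ideal. Let $\rho(I)$ be the least integer $d$ such that the forms of degree at most $d$ in $I$ generate a reduction of $I$. Then there is an integer $b$ such that $\reg(I^k)=\rho(I)k+b$ for all $k\gg0$.
\end{thm}

\section{Shortest vectors and integral closure}

By a \emph{cost} on $\RR^n$ we mean a function
\[
f(z)=\sum_{i=1}^n\bigl(p_iz_i^++q_iz_i^-\bigr),\qquad p_i,q_i\in\RR_{\ge0}.
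\]
Costs are convex and positively homogeneous. Weighted $\ell_1$-norms are examples.

For the kernel of a single equation, Sissokho \cite{Si} proved that the minimal nonnegative solutions are convex combinations of $0$ and the nonnegative Cramer vectors. Bounds of this kind for Hilbert bases of several equations are studied in \cite{HKW}. The next theorem holds for every lattice, but concerns only the vectors which minimize a cost outside a sublattice. Its proof combines two standard devices of optimization: moving the objective function until it degenerates, and reducing modulo a direction of zero cost, in the spirit of Gomory's group relaxations \cite{Go}.

\begin{thm}\label{short}
Let $L\subset\ZZ^n$ be a nonzero lattice, $L'$ a proper subgroup of $L$ and $f$ a cost.
\begin{enumerate}
\item The function $f$ attains its minimum on $L\setminus L'$ at a vector of $P(L)$.
\item If $f$ is positive on $L_\RR\setminus\{0\}$, then every vector at which this minimum is attained belongs to $P(L)$.
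\end{enumerate}
\end{thm}

\begin{proof}
We use induction on the rank $c$ of $L$.

\emph{Case 1: $f$ vanishes at a nonzero vector of $L_\RR$.} Here only (1) has to be proved. A cost is additive on conformal sums, so $f(\kappa)=0$ for some circuit $\kappa$. Thus
\begin{equation}\label{free}
p_i=0\ \text{ if }\kappa_i>0,\qquad q_i=0\ \text{ if }\kappa_i<0 .
\end{equation}
If $\kappa\notin L'$, then $\kappa$ is the required vector. This is always so for $c=1$.

Suppose that $\kappa\in L'$, and let $U$ and $\pi$ be as in Lemma \ref{lift}. Since $\ZZ\kappa\subset L'$, a vector $z\in L$ belongs to $L'$ if and only if $\pi(z)\in\pi(L')$. Let $\bar f$ be the cost obtained from $f$ by deleting the terms with $i\in U$. By induction, $\bar f$ attains its minimum on $\pi(L)\setminus\pi(L')$ at some $\bar v\in P(\pi(L))$. For all $z\in L\setminus L'$ we have
\[
f(z)\ge\bar f(\pi(z))\ge\bar f(\bar v).
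\]
Choose $v\in L$ with $\pi(v)=\bar v$, and put $\mu=\min_{i\in U}v_i/\kappa_i$. Adding $\kappa$ to $v$ increases $\mu$ by one, so we may assume that $0\le\mu<1$. For $i\in U$, the component $v_i$ is then zero or has the sign of $\kappa_i$. By \eqref{free} we get $f(v)=\bar f(\bar v)$. Hence $v$ minimizes $f$ on $L\setminus L'$.

Let $j\in U$ satisfy $\mu=v_j/\kappa_j$, and put $m=|\kappa_j|$. Since $m\mu$ is an integer, $\mu\le1-1/m$. The vector $y=v-\mu\kappa$ has $y_j=0$ and $\pi(y)=\bar v$, so $my\in P(L)$ by Lemma \ref{lift}. Now
\[
v=\mu\kappa+\frac1m\,(my),\qquad \mu+\frac1m\le1 .
\]
As $0$, $\kappa$ and $my$ belong to $P(L)$, so does $v$.

\emph{Case 2: $f$ is positive on $L_\RR\setminus\{0\}$.} The sublevel sets of $f$ in $L_\RR$ are compact, so the minimum on $L\setminus L'$ is attained. It therefore suffices to prove (2). Let $u$ be a minimizer and suppose that $u\notin P(L)$. There is a linear form $g$ on $L_\RR$ such that
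\begin{equation}\label{sep}
g(u)>g(v)\qquad\text{for all } v\in P(L).
\end{equation}
The function $f$ attains a positive minimum on the hyperplane $g=1$ of $L_\RR$. After multiplying $g$ by this minimum, we have $g\le f$ on $L_\RR$, with equality at some nonzero vector.

By the Hahn--Banach theorem, $g$ extends to a linear form $z\mapsto\gamma\cdot z$ on $\RR^n$ with $\gamma\cdot z\le f(z)$ for all $z$. Evaluating at the unit vectors and their negatives gives $-q_i\le\gamma_i\le p_i$. Therefore
\[
f^*(z)=f(z)-\gamma\cdot z=\sum_{i=1}^n\bigl((p_i-\gamma_i)z_i^++(q_i+\gamma_i)z_i^-\bigr)
\]
is again a cost, and it vanishes at a nonzero vector of $L_\RR$. By Case 1, it attains its minimum on $L\setminus L'$ at some $v\in P(L)$. Adding the inequalities $f^*(v)\le f^*(u)$ and $f(u)\le f(v)$, we obtain $g(u)\le g(v)$. This contradicts \eqref{sep}.
\end{proof}

We now pass to ideals. The value of a binomial under a valuation has two parts. One comes from its monomials and gives a cost. The other measures the cancellation between them and gives a sublattice.

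\begin{thm}\label{integral}
For every nonzero lattice $L\subset\ZZ^n$, the ideal $I_L$ is integral over
\[
\mathfrak a_L=(F_z\mid z\in L\cap P(L)).
\]
\end{thm}

\begin{proof}
Let $V$ be as in Theorem \ref{valuative}, with valuation $\val$, and let $w\in\NN^n$ be given by $w_i=\val(x_i)$. For $0\ne z\in L$ put $\nu(z)=\max\{0,\val(x^z-1)\}$, which is a nonnegative integer. We have
\begin{equation}\label{value}
\val(F_z)=\min\{w\cdot z^+,\,w\cdot z^-\}+\nu(z).
\end{equation}
Indeed, if $w\cdot z\ne0$, then the two monomials have different values and $\nu(z)=0$. If $w\cdot z=0$, then $\val(x^z-1)\ge0$, and \eqref{value} follows from $F_z=x^{z^-}(x^z-1)$.

Fix $0\ne u\in L$. The elements $y$ of the field of fractions with $\val(y-1)>\nu(u)$ form a subgroup of the units of $V$. Hence
\begin{equation}\label{sub}
L'=\{z\in L\mid \val(x^z-1)>\nu(u)\}
\end{equation}
is a subgroup of $L$, and $w\cdot z=0$ for all $z\in L'$. It does not contain $u$, and so it does not contain $-u$.

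Let $z$ minimize the cost $w\cdot z^+$ on $L\setminus L'$. Comparison with $u$ and $-u$ gives $w\cdot z^+\le\min\{w\cdot u^+,w\cdot u^-\}$. Also $\nu(z)\le\nu(u)$, because $z\notin L'$. By \eqref{value},
\begin{equation}\label{compare}
\val(F_z)\le\val(F_u).
\end{equation}
By Theorem \ref{short}(1) we can take $z\in P(L)$, and then $F_u\in\mathfrak a_LV$. Theorem \ref{valuative} completes the proof.
\end{proof}

In particular, $I_L$ and $\mathfrak a_L$ generate the same ideal under every homomorphism $S\to K[[t]]$. The schemes they define therefore have the same $K$-valued jets of every order, at the singular points as well as at the smooth ones.

\section{Degree bounds and self-dual toric varieties}

In this section $A$ is a projective configuration and $L=\Ker_\ZZ(A)$. Theorem \ref{integral} and Lemma \ref{vol} give Sturmfels' conjecture up to integral closure.

\begin{thm}\label{main}
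The toric ideal $I_A$ has a reduction generated by binomials of degree at most $\tau(A)\le e$, all of whose exponents are at most $\Delta(A)$.
\end{thm}

To compare $\reg(I_A^k)$ with $ek$, we must decide when binomials of degree exactly $e$ are needed. We say that $z\in L$ is \emph{bridged} if there is $m\in\NN^n$ with $Am=Az^+$ whose support meets both $\supp(z^+)$ and $\supp(z^-)$. A conformal sum $z'+z''$ of two nonzero vectors of $L$ is bridged, with $m=(z')^-+(z'')^+$.

\begin{lem}\label{bridge}
If $c\ge2$, then every $z\in L\cap P(L)$ of degree $e$ is bridged.
\end{lem}

\begin{proof}
Suppose that $z$ is not bridged. Write $z=\sum_k\lambda_ky_k$ as a convex combination of Cramer vectors with all $\lambda_k>0$. Let $y_k=\pm z_{J_k}$ and $C_k=[n]\setminus J_k$. Since $\deg y_k\le e$, the sum is conformal and $\Vol(C_k)=\deg y_k=e$ for all $k$. Thus each $C_k$ contains all the vertices of $Q=\conv(A)$, and $Q$ has $r$ or $r+1$ vertices.

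We first show that $z=y_1$. If $Q$ has $r+1$ vertices, then all $C_k$ coincide and the claim follows from conformality. Otherwise $Q$ is a simplex with vertex set $\sigma$, and $C_k=\sigma\cup\{i_k\}$. The component of $y_k$ at $i_k$ is $\pm e$, and its other nonzero components have the opposite sign. Split the sum as $z=z'+z''$ according to the sign at $i_k$. By conformality, $z'$ and $z''$ have disjoint supports, so both belong to $L$. Since $z$ is not bridged, one of them is zero. After changing signs if necessary, we get
\[
z_i\ge0\ \text{ for } i\notin\sigma,\qquad \sum_{i\notin\sigma}z_i=e .
\]
Let $h_1,\ldots,h_e$ be the classes of the points $a_i$, $i\notin\sigma$, each repeated $z_i$ times, in the group $\ZZ^r/A_\sigma\ZZ^\sigma$ of order $e$. Their sum is zero. Barycentric coordinates in $Q$ are nonnegative, so a proper nonempty subsequence with sum zero would give a conformal decomposition of $z$. Hence there is no such subsequence. If $h_1\ne h_2$, then
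\[
h_2,\quad h_1,\quad h_1+h_2,\quad\ldots,\quad h_1+\cdots+h_{e-1}
\]
are $e$ distinct nonzero elements of the group, which is impossible. The order of the terms is arbitrary, so all of them are equal. Distinct points $a_i$ with $i\notin\sigma$ have distinct classes, because their barycentric coordinates lie in $[0,1)$. Therefore all $i_k$ coincide and $z=y_1$.

Put $C=C_1$. The components of $z$ are coprime, since $z$ is not bridged. By Lemma \ref{vol}, so are the maximal minors of $A_C$, and its columns generate $\ZZ^r$. As $c\ge2$, there is an index $l\notin C$. Write
\[
a_l=A\alpha=A\beta,\qquad \alpha\in\RR_{\ge0}^C,\quad\beta\in\ZZ^C .
\]
The components of $\alpha$, and those of $\beta$, add up to $1$. We have $\beta=\alpha+sz$ for some real $s$, and after adding a multiple of $z$ to $\beta$ we may assume that $0\le s<1$. The columns of $A$ are distinct. Hence all $\alpha_i<1$, and neither of the integer vectors $\beta$ and $\beta-z$ is nonnegative.

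From $\beta_i=\alpha_i+sz_i<1+z_i^+$ we get $\beta\le z^+$. Thus $m=z^+-\beta+\varepsilon_l$ belongs to $\NN^n$, where $\varepsilon_l$ is the $l$-th unit vector, and $Am=Az^+$. At a negative component $i$ of $\beta=\alpha+sz$ we have $z_i<0$ and $m_i>0$. At a negative component $i$ of $\beta-z=\alpha-(1-s)z$ we have $z_i>0$ and $m_i>0$. So $z$ is bridged, a contradiction.
\end{proof}

\begin{thm}\label{powers}
For every projective configuration $A$ the following hold.
\begin{enumerate}
\item $\rho(I_A)\le\tau(A)\le e$, and $\rho(I_A)=e$ if and only if $c=1$.
\item $\reg(I_A^k)\le ek$ for all $k\gg0$.
\item If $\conv(A)$ has $v$ vertices, then $\rho(I_A)\le e-(v-r)+1$. In particular, if the points of $A$ are in convex position, then $\rho(I_A)\le e-c+1$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) The inequality follows from Theorem \ref{main}. If $c=1$, then $I_A$ is generated by one form of degree $e$, and $\reg(I_A^k)=ek$ for all $k$.

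Let $c\ge2$. Take $V$, $w$, $u$ and $L'$ as in the proof of Theorem \ref{integral}, and put $\tilde w_i=w_i+1/(e+1)$. The cost $f(z)=\tilde w\cdot z^+$ is positive on $L_\RR\setminus\{0\}$. Let $z$ minimize it on $L\setminus L'$. By Theorem \ref{short}(2) we have $z\in P(L)$. By Theorem \ref{short}(1), some $y\in P(L)$ minimizes $w\cdot y^+$ on $L\setminus L'$. Then
\[
w\cdot z^+\le f(z)\le f(y)\le w\cdot y^++\frac e{e+1}.
\]
Since $w$ is integral, $z$ also minimizes $w\cdot z^+$, and \eqref{compare} holds.

We claim that $z$ is not bridged. Otherwise take $m$ as in the definition, and put $z'=z^+-m$ and $z''=m-z^-$. We have $(z')^+\le z^+$ and $(z')^+\ne z^+$. Hence $f(z')<f(z)$, and so $z'\in L'$. This gives $w\cdot z'=0$, and therefore $\tilde w\cdot m=\tilde w\cdot z^+=f(z)$. Similarly $(z'')^+\le m$ and $(z'')^+\ne m$, so $f(z'')<f(z)$ and $z''\in L'$. But then $z=z'+z''\in L'$, a contradiction.

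By Lemma \ref{bridge}, $\deg z\le e-1$. Theorem \ref{valuative} now shows that the binomials of degree at most $e-1$ generate a reduction of $I_A$.

(2) For $c=1$ this was observed above. For $c\ge2$ it follows from (1) and Theorem \ref{kod}.

(3) Let $|C|=r+1$ and $\Vol(C)=\tau(A)>0$. At least $v-r-1$ vertices of $\conv(A)$ are missing from $C$. Add them one at a time. Each lies outside the current convex hull, so it increases the volume by a positive integer. Hence $e\ge\tau(A)+v-r-1$.
\end{proof}

For self-dual varieties we need the language of bouquets from \cite{PTV}. The configuration $A$ is \emph{non-pyramidal} if no row $g_i$ is zero. Its \emph{bouquets} are then the classes of indices with proportional rows. A bouquet is \emph{mixed} if two of its rows point in opposite directions. On a bouquet $B$, every vector of $L$ restricts to an integer multiple of one primitive vector $c_B$ with support $B$. The \emph{bouquet matrix} $T$ has the columns $Ac_B$. The map
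\[
D:\Ker_\ZZ(T)\to L,\qquad D(u)=\sum_Bu_Bc_B,
\]
is an isomorphism that preserves circuits \cite[Theorems 1.9 and 1.11]{PTV}.

When we speak of self-duality, $K$ is algebraically closed of characteristic zero. A self-dual $X_A$ with distinct columns is non-pyramidal \cite[Theorem 3.8]{BDR}. A non-pyramidal $X_A$ is self-dual exactly when the rows in each bouquet add up to zero, see \cite[Theorem 4.4]{BDR} and \cite[Section 3]{TV}. In particular, all its bouquets are mixed.

\begin{thm}\label{selfdual}
Suppose that $X_A$ is self-dual or, more generally, that $A$ is non-pyramidal and all its bouquets are mixed. Then $\rho(I_A)\le e-c+1$. Moreover,
\[
\max_\kappa\ \deg\kappa\ \le\ \rho(I_A)\ \le\ \max_y\ \deg D(y),
\]
where $\kappa$ runs over the circuits of $L$ and $y$ over the Cramer vectors of $\Ker_\ZZ(T)$. Both inequalities are equalities if the second maximum is attained at a primitive vector.
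\end{thm}

\begin{proof}
We prove the first assertion by induction on $c$. By Theorem \ref{powers}, we may assume that $c\ge2$ and that some point of $A$ is not a vertex. Then there is $z\in L$ with exactly one positive component. Each bouquet that meets $\supp(z)$ contributes a positive component, so $\supp(z)$ is a single bouquet $B$. Hence $c_B\in L$ and
\[
L=\ZZ c_B\oplus\Ker_\ZZ(A'),
\]
where $A'$ consists of the columns outside $B$. The configuration $A'$ satisfies the same hypotheses and has codimension $c-1$. Its variety is nondegenerate, so its degree $e'$ is at least $c$. Also $e_1=\deg c_B\ge2$, because the columns are distinct. The ideal $I_A$ is the sum of $(F_{c_B})$ and $I_{A'}$, which involve disjoint sets of variables, so $e=e_1e'$. A sum of reductions is a reduction of the sum. By induction,
\[
\rho(I_A)\le\max\{e_1,\ e'-c+2\}\le e_1e'-c+1 .
\]

For the lower bound, let $\kappa$ be a circuit. Let $p\in K^n$ have the coordinates $1$ on $\supp(\kappa^+)$ and $0$ elsewhere, so that $F_\kappa(p)=1$. If $z\in L$ and $F_z(p)\ne0$, then $\supp(z^+)\subset\supp(\kappa^+)$ after a possible change of the sign of $z$. All bouquets are mixed, so $\supp(z)\subset\supp(\kappa)$ and $z$ is a multiple of $\kappa$. Thus all forms in $I_A$ of degree less than $\deg\kappa$ vanish at $p$. They cannot generate a reduction, since a reduction has the same radical as $I_A$.

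For the upper bound, note that
\[
u\longmapsto w\cdot D(u)^+=\sum_B\bigl((w\cdot c_B^+)u_B^++(w\cdot c_B^-)u_B^-\bigr)
\]
is a cost for every $w\in\NN^n$. In the proof of Theorem \ref{integral} we may therefore apply Theorem \ref{short} to $\Ker_\ZZ(T)$ and the subgroup $D^{-1}(L')$, with $L'$ as in \eqref{sub}. This gives a reduction generated by binomials $F_{D(u)}$ with $u\in P(\Ker_\ZZ(T))$. The bound follows because $\deg D(u)$ is convex in $u$. Finally, a primitive Cramer vector is a circuit, which proves the last assertion.
\end{proof}

\begin{ex}
Let $c,N\ge1$ and $(t_1,\ldots,t_{c+1})=(1,\ldots,1,N)$. Let $A$ be the Lawrence lifting of this row, with the columns $(0,\varepsilon_i)$ and $(t_i,\varepsilon_i)$ in $\ZZ\times\ZZ^{c+1}$. The rows of $G$ come in opposite pairs, so $X_A$ is self-dual. Its codimension is $c$ and the points are in convex position. The staircase triangulation of $\conv(A)$ has simplices of volumes $t_1,\ldots,t_{c+1}$, so $e=N+c$. The relation $Nt_1=t_{c+1}$ gives a circuit of degree $N+1$. By Theorem \ref{selfdual},
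\[
\rho(I_A)=N+1=e-c+1 .
\]
Thus the bound $e-c+1$ in Theorems \ref{powers} and \ref{selfdual} is attained for all $c\ge1$ and $e\ge c+1$. The case $c=2$ shows that the bound $e-1$ for varieties other than hypersurfaces is also sharp.
\end{ex}

\begin{ex}
Consider the self-dual variety in $\PP^{11}$ constructed in \cite[Section 3]{TV} from the row $(4\ 5\ 6\ 7)$ and the bouquet vectors $(1,-1)$, $(7,-4,-3)$, $(2023,1,-2024)$ and $(1,3,-2,-2)$. Here
\[
\deg D(u)=|u_1|+7|u_2|+2024|u_3|+4|u_4| .
\]
Up to sign, the Cramer vectors of $\Ker_\ZZ(4\ 5\ 6\ 7)$ are
\[
(5,-4,0,0),\ (6,0,-4,0),\ (7,0,0,-4),\ (0,6,-5,0),\ (0,7,0,-5),\ (0,0,7,-6).
\]
The corresponding degrees are $33$, $8102$, $23$, $10162$, $69$ and $14192$. The last vector is primitive. By Theorem \ref{selfdual}, there is an integer $b$ with $\reg(I_A^k)=14192\,k+b$ for all large $k$. No generating set of $I_A$ is needed for this computation.
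\end{ex}

We do not know whether $\mathfrak a_L=I_L$ for every lattice $L$. By Lemma \ref{vol}, this equality would imply Sturmfels' conjecture in its original form.

\begin{thebibliography}{99}

\bibitem{BDR} M. Bourel, A. Dickenstein, A. Rittatore, \emph{Self-dual projective toric varieties}, J. Lond. Math. Soc. 84 (2011).

\bibitem{CH} G. Caviglia, K. Hilmer, \emph{Bounds for regularity of toric varieties in terms of multiplicity}, arXiv:2610.03368.

\bibitem{CHT} S. D. Cutkosky, J. Herzog, N. V. Trung, \emph{Asymptotic behaviour of the Castelnuovo--Mumford regularity}, Compositio Math. 118 (1999).

\bibitem{DRS} J. A. De Loera, J. Rambau, F. Santos, \emph{Triangulations}, Springer, 2010.

\bibitem{EG} D. Eisenbud, S. Goto, \emph{Linear free resolutions and minimal multiplicity}, J. Algebra 88 (1984).

\bibitem{GGG} I. Garc\'ia-Marco, P. Gimenez, M. Gonz\'alez-S\'anchez, \emph{Castelnuovo--Mumford regularity of toric varieties with at most one singular point}, arXiv:2603.18162.

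\bibitem{Go} R. E. Gomory, \emph{Some polyhedra related to combinatorial problems}, Linear Algebra Appl. 2 (1969).

\bibitem{GLP} L. Gruson, R. Lazarsfeld, C. Peskine, \emph{On a theorem of Castelnuovo, and the equations defining space curves}, Invent. Math. 72 (1983).

\bibitem{HKW} M. Henk, S. Kuhlmann, R. Weismantel, \emph{On lattice width of lattice-free polyhedra and height of Hilbert bases}, SIAM J. Discrete Math. 36 (2022).

\bibitem{HH} J. Herzog, T. Hibi, \emph{Castelnuovo--Mumford regularity of simplicial semigroup rings with isolated singularity}, Proc. Amer. Math. Soc. 131 (2003).

\bibitem{HS} C. Huneke, I. Swanson, \emph{Integral Closure of Ideals, Rings, and Modules}, Cambridge University Press, 2006.

\bibitem{K} V. Kodiyalam, \emph{Asymptotic behaviour of Castelnuovo--Mumford regularity}, Proc. Amer. Math. Soc. 128 (2000).

\bibitem{MP} J. McCullough, I. Peeva, \emph{Counterexamples to the Eisenbud--Goto regularity conjecture}, J. Amer. Math. Soc. 31 (2018).

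\bibitem{N} M. J. Nitsche, \emph{Castelnuovo--Mumford regularity of seminormal simplicial affine semigroup rings}, arXiv:1108.1737.

\bibitem{PS} I. Peeva, B. Sturmfels, \emph{Syzygies of codimension 2 lattice ideals}, Math. Z. 229 (1998).

\bibitem{PTV} S. Petrovi\'c, A. Thoma, M. Vladoiu, \emph{Bouquet algebra of toric ideals}, J. Algebra 512 (2018).

\bibitem{Si} P. A. Sissokho, \emph{Geometry of the minimal solutions of a linear Diophantine equation}, SIAM J. Discrete Math. 35 (2021).

\bibitem{St1} B. Sturmfels, \emph{Gr\"obner Bases and Convex Polytopes}, University Lecture Series 8, Amer. Math. Soc., 1996.

\bibitem{St2} B. Sturmfels, \emph{Equations defining toric varieties}, in: Algebraic Geometry, Santa Cruz 1995, Proc. Sympos. Pure Math. 62, Amer. Math. Soc., 1997; arXiv:alg-geom/9610018.

\bibitem{TT} C. Tatakis, A. Thoma, \emph{Graver degrees are not polynomially bounded by true circuit degrees}, J. Pure Appl. Algebra 219 (2015).

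\bibitem{TV} A. Thoma, M. Vladoiu, \emph{Self-dual toric varieties}, arXiv:2312.11653.

\end{thebibliography}

\end{document}
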